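# When is almost every element normal along a Følner sequence?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(F_n)$ be a Følner sequence in a countably infinite amenable cancellative semigroup $G$. Bergelson, Downarowicz and Misiurewicz proved that almost every $x\in\{0,1\}^G$ is $(F_n)$-normal provided that $\sum_n\alpha^{|F_n|}<\infty$ for all $\alpha\in(0,1)$. We replace this assumption by a necessary and sufficient one.

- Almost every $x$ is $(F_n)$-normal if and only if $(F_n)$ is *subexponential*: for each $\varepsilon>0$, any family of $k$-element terms of $(F_n)$ which pairwise differ in more than $\varepsilon k$ points has at most $e^{o(k)}$ members.
- If $(F_n)$ is not subexponential, then the ergodic averages of any continuous function either converge uniformly or diverge almost everywhere. For groups, this holds for every measure with finite energy, and also along Følner nets.
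- In every base there is a Cantor set of net-normal Liouville numbers. This answers a question of the same authors.

## 1. Introduction

Borel's theorem [Bo] says that in almost every 0-1 sequence each word occurs with the expected frequency, the occurrences being counted in the intervals $\{1,\dots,n\}$. Bergelson, Downarowicz and Misiurewicz [BDM] studied what happens when these intervals are replaced by a Følner sequence $(F_n)$ in a countably infinite amenable cancellative semigroup $G$.

Let $\mathcal A$ be a finite alphabet with at least two symbols. The semigroup acts on $X=\mathcal A^G$ by the shifts $(\sigma_gx)_h=x_{hg}$. For a nonempty finite $F\subset G$ and $f\in C(X)$ put
$$\mathsf A_Ff(x)=\frac1{|F|}\sum_{g\in F}f(\sigma_gx).$$
A point $x$ is *$(F_n)$-generic* for a measure $\mu$ if $\mathsf A_{F_n}f(x)\to\int f\,d\mu$ for all $f\in C(X)$. It is *$(F_n)$-normal* if it is generic for the uniform Bernoulli measure. This agrees with the definition by frequencies of blocks [BDM, Proposition 4.1].

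According to [BDM, Theorem 4.2], almost every $x\in\{0,1\}^G$ is $(F_n)$-normal whenever
$$\sum_n\alpha^{|F_n|}<\infty\quad\text{for every }\alpha\in(0,1).\tag{1.1}$$
An example made of disjoint intervals [BDM, Remark 4.5] shows that some hypothesis is needed. It is in the spirit of the Erdős–Rényi law [ER] (see also [HR]). Subsequent work varied the function and the system. Frej and Huczek [FH] treated functions satisfying a mixing condition. Adams and Rosenblatt [AR] characterized, for a single transformation, the functions for which all moving averages of strictly increasing lengths converge almost everywhere. To our knowledge, the Følner sequences along which almost every point is normal have not been characterized.

No condition on the cardinalities $|F_n|$ alone can do this (Example 3.4). One has to take into account how the sets overlap.

**Definition 1.1.** A family of $k$-element sets is *$\varepsilon$-separated* if $|F\triangle F'|>\varepsilon k$ for all distinct members $F,F'$. Let $M(k,\varepsilon)$ be the largest size of an $\varepsilon$-separated family of $k$-element terms of $(F_n)$. The sequence $(F_n)$ is *subexponential* if, for all $\varepsilon,\delta>0$, we have $M(k,\varepsilon)\le e^{\delta k}$ for all large $k$.

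Our main result, Theorem 3.1, states that almost every point is $(F_n)$-normal *if and only if* $(F_n)$ is subexponential. Sufficiency is a modest extension of the argument in [BDM]. The substance lies in necessity, which holds in a strong form: along any other Følner sequence, a continuous function whose averages converge on a set of positive measure has uniformly convergent averages.

Entropy conditions of this type are familiar from uniform laws of large numbers [VC]. For the frequency of one symbol in an i.i.d. process, necessity could be approached through the Sudakov minoration for Bernoulli processes [LT, Chapter 4]. Our argument needs no independence and applies to all continuous functions. It borrows the passage to a "spread" subfamily from Alweiss, Lovett, Wu and Zhang [ALWZ], and it is akin to the planting proof of their lemma in [MNSZ].

The sets of divisors of natural numbers form a Følner net in $(\mathbb N,\times)$. Points normal along this net are called *net-normal*. They exist, but form a null set [BDM, Theorems 6.6 and 6.8]. Question 8.12 of [BDM] asks whether a Liouville number can be net-normal. For Liouville numbers that are normal in the classical sense, see [Bu] and the recent paper [BBL].

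The paper is arranged as follows.

- Section 2 collects the tools.
- Section 3 contains the main theorem and derives it from two theorems about general measures.
- Sections 4 and 5 prove these two theorems, on convergence and on divergence respectively.
- Section 6 constructs net-normal Liouville numbers in every base.

## 2. Preliminaries

A finite set $F\subset G$ is *$(K,\theta)$-invariant* if $|KF\triangle F|\le\theta|F|$. A statement holds for *sufficiently invariant* sets if it holds for all $(K,\theta)$-invariant sets, for some finite $K$ and some $\theta>0$.

A *Følner net* is a family $(F_i)$ of nonempty finite sets, indexed by a countable directed set, which is eventually $(K,\theta)$-invariant for every nonempty finite $K$ and every $\theta>0$. Følner sequences are a special case. Since $G$ is infinite, $|F_i|\to\infty$. Two Følner sequences are *equivalent* if $|F_n\triangle F_n'|/|F_n|\to0$.

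A Følner net is *subexponential* if for all $\varepsilon,\delta>0$ there is an $i_0$ such that, for every $k$, each $\varepsilon$-separated family of $k$-element sets $F_i$ with $i\ge i_0$ has at most $e^{\delta k}$ members. For sequences this agrees with Definition 1.1, because $|F_n|\to\infty$.

We will use three known facts.

**Embedding** [BDM, Theorem 2.12]. The semigroup $G$ is contained in a countable amenable group $\widetilde G$ in which every Følner sequence of $G$ remains Følner.

**Tilings** [DHZ]. A countably infinite amenable group has partitions $\mathcal T_1,\mathcal T_2,\dots$ into finite *tiles* with the following properties. The tiles of $\mathcal T_j$ are right translates of finitely many *shapes*. Each tile of $\mathcal T_{j+1}$ is a union of tiles of $\mathcal T_j$. For every $(K,\theta)$, all tiles of $\mathcal T_j$ are $(K,\theta)$-invariant when $j$ is large.

**McDiarmid's inequality** [Mc]. If $Z$ is a function of at most $N$ independent random variables, and changing one of them changes $Z$ by at most $d$, then
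$$\mathbb P(|Z-\mathbb EZ|\ge t)\le2e^{-2t^2/(Nd^2)}.$$

In the rest of this section $G$ is a group.

**Definition 2.1.** Let $\mu$ be a Borel probability measure on $X$.

1. $\mu$ has *finite energy* if there is an $\eta\in(0,\frac12]$ such that, for every finite $W\subset G$ and every $B\in\mathcal A^W$, the conditional probability of $\{x|_W=B\}$ given $x|_{G\setminus W}$ is almost surely at least $\eta^{|W|}$.
2. An invariant $\mu$ has *exponential rates* (cf. [MS]) if for all $f\in C(X)$ and $\gamma>0$ there is a $\rho>0$ such that
$$\mu\Bigl\{\Bigl|\mathsf A_Ff-\int f\,d\mu\Bigr|>\gamma\Bigr\}\le e^{-\rho|F|}\tag{2.1}$$
for all sufficiently invariant $F$.

**Lemma 2.2.** *A Bernoulli measure with positive weights has finite energy and exponential rates.*

*Proof.* Take for $\eta$ the smallest weight. For (2.1) we may assume $0\le f\le1$. Approximate $f$ within $\gamma/3$ by a function $\varphi:X\to[0,1]$ depending on a finite set $K$ of coordinates. The sum $|F|\mathsf A_F\varphi$ depends on at most $|K||F|$ coordinates, each of which affects at most $|K|$ terms. By McDiarmid's inequality, the left side of (2.1) is at most $2\exp(-2\gamma^2|F|/(9|K|^3))$. This suffices, since sufficiently invariant sets are large. ∎

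**Lemma 2.3.** *If $f\in C(X)$ has the same integral $m$ with respect to all invariant probability measures, then $\mathsf A_{F_i}f\to m$ uniformly along every Følner net.*

*Proof.* Otherwise there are $\gamma>0$ and points $x^{(i)}$ with $|\mathsf A_{F_i}f(x^{(i)})-m|\ge\gamma$ along a subnet. A weak-star cluster point of the corresponding measures $|F_i|^{-1}\sum_{g\in F_i}\delta_{\sigma_gx^{(i)}}$ is invariant and gives $f$ an integral different from $m$. ∎

## 3. A criterion for almost sure normality

**Theorem 3.1.** *Let $(F_n)$ be a Følner sequence in a countably infinite amenable cancellative semigroup $G$, and let $\lambda$ be a Bernoulli measure with positive weights on $\mathcal A^G$. The following conditions are equivalent:*

1. *$\lambda$-almost every point is $(F_n)$-generic for $\lambda$;*
2. *$(F_n)$ is subexponential;*
3. *$(F_n)$ is equivalent to a Følner sequence $(F'_n)$ which satisfies (1.1) after repeated terms are deleted.*

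*If these conditions fail, then for every $f\in C(\mathcal A^G)$ the averages $\mathsf A_{F_n}f$ either converge uniformly to a constant or diverge $\lambda$-almost everywhere. In particular, for $\lambda$-almost every $x$, no symbol has a limiting frequency along $(F_n)$.*

We derive this from the next two theorems. In both, $G$ is a countably infinite amenable group and $\mu$ is a Borel probability measure on $X=\mathcal A^G$.

**Theorem 3.2.** *If $\mu$ is invariant and has exponential rates, then along every subexponential Følner net $\mu$-almost every point is generic for $\mu$. Conversely, if $\mu$ is ergodic and almost every point is generic for $\mu$ along each Følner sequence satisfying (1.1), then $\mu$ has exponential rates.*

**Theorem 3.3.** *Suppose that $\mu$ has finite energy and that the Følner net $(F_i)$ is not subexponential. Then for every $f\in C(X)$ the averages $\mathsf A_{F_i}f$ either converge uniformly to a constant or diverge $\mu$-almost everywhere.*

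Thus, for every invariant measure with finite energy and exponential rates, almost sure genericity is equivalent to subexponentiality.

*Proof of Theorem 3.1.* The restriction map $\pi:\mathcal A^{\widetilde G}\to\mathcal A^G$ is onto. It sends the Bernoulli measure with the given weights to $\lambda$, and $\mathsf A_F(f\circ\pi)=(\mathsf A_Ff)\circ\pi$ for $F\subset G$. So Lemma 2.2 and Theorem 3.2, applied in $\widetilde G$, give (2)$\Rightarrow$(1). Likewise, Theorem 3.3 gives the stated alternative when (2) fails.

Fix $h\in G$ and $a\in\mathcal A$, and let $f$ be the indicator of $\{x_h=a\}$. Its averages equal $1$ at one constant configuration and $0$ at another. Hence they diverge almost everywhere when (2) fails. They differ by $o(1)$ from the frequencies of $a$ in $x|_{F_n}$. This proves (1)$\Rightarrow$(2) and the last assertion.

(2)$\Rightarrow$(3). Choose $k_1<k_2<\cdots$ with $M(k,1/j)\le e^{k/j}$ for $k\ge k_j$. For $k_j\le k<k_{j+1}$, fix a maximal $\frac1j$-separated family of $k$-element terms. Replace each $k$-element term $F_n$ by a member $F_n'$ of this family with $|F_n\triangle F_n'|\le k/j$. Leave the finitely many terms with fewer than $k_1$ elements unchanged. The new sequence is equivalent to $(F_n)$ and has at most $e^{o(k)}$ distinct terms of cardinality $k$.

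(3)$\Rightarrow$(2). Let $0<\varepsilon\le1$. For large $k$, every $k$-element term satisfies $|F_n\triangle F_n'|\le\varepsilon k/2$. Distinct members of an $\varepsilon$-separated family then correspond to distinct sets $F_n'$, each with at most $2k$ elements. So $M(k,\varepsilon)\alpha^{2k}$ is bounded in $k$, for each $\alpha\in(0,1)$. This gives (2). ∎

**Example 3.4.** In $(\mathbb N,+)$, list successively for $k=1,2,\dots$ the $2^k$ sets $\{1,\dots,k-1\}\cup\{t\}$ with $k\le t<k+2^k$. Form a second sequence by listing $2^k$ disjoint intervals of length $k$ for each $k$. These Følner sequences have the same cardinalities, have no repeated terms, and violate (1.1). The first is subexponential and the second is not.

**Remark 3.5.** The criterion does not involve the alphabet. So, for a Følner sequence in $(\mathbb N,+)$ or $(\mathbb N,\times)$, either Lebesgue-almost every number is $(F_n)$-normal in all bases, or almost every number has no digit frequencies along $(F_n)$ in any base.

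**Remark 3.6.** Some assumption on $\mu$ is needed in Theorem 3.3. If $\mu$ is the invariant measure of a uniquely ergodic subshift, then all points of that subshift are generic along all Følner sequences.

## 4. Convergence along subexponential nets

*Proof of Theorem 3.2.* Assume that $\mu$ has exponential rates. Fix a continuous $f:X\to[0,1]$ and $\gamma>0$, and take $\rho$ from (2.1). Let $i_0$ be so large that (2.1) holds for all $F_i$ with $i\ge i_0$, and that the definition of subexponentiality applies with $\varepsilon=\gamma$ and $\delta=\rho/2$. Put $k(i_0)=\min_{i\ge i_0}|F_i|$.

For each $k\ge k(i_0)$, choose a maximal $\gamma$-separated family among the $k$-element sets $F_i$, $i\ge i_0$. Every such set $F$ satisfies $|F\triangle F'|\le\gamma k$ for some member $F'$ of the family, and then $|\mathsf A_Ff-\mathsf A_{F'}f|\le\gamma$. Therefore
$$\mu\Bigl\{\sup_{i\ge i_0}\Bigl|\mathsf A_{F_i}f-\int f\,d\mu\Bigr|>2\gamma\Bigr\}\le\sum_{k\ge k(i_0)}e^{\rho k/2}e^{-\rho k}.$$
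The right side tends to $0$ as $i_0$ increases. Since $\gamma$ is arbitrary and $C(X)$ is separable, almost every point is generic.

Now let $\mu$ be ergodic, without exponential rates. Then there are $f\in C(X)$, $\gamma>0$ and a Følner sequence $(H_j)$ such that the sets $B_j=\{|\mathsf A_{H_j}f-\int f\,d\mu|>\gamma\}$ satisfy $\mu(B_j)>e^{-|H_j|/j}$. Passing to a subsequence, we may assume that $|H_j|$ strictly increases.

If $\mu(U)<\frac12$, the mean ergodic theorem provides a $g$ with $\mu(\sigma_g^{-1}B_j\setminus U)\ge\mu(B_j)/2$. Applying this repeatedly, we find a set $V_j\subset G$ with
$$|V_j|\le2e^{|H_j|/j},\qquad\mu\Bigl(\bigcup_{g\in V_j}\sigma_g^{-1}B_j\Bigr)\ge\frac12.$$
List the sets $H_jg$, $g\in V_j$, in the order of increasing $j$. This is a Følner sequence satisfying (1.1). Since $\mathsf A_{H_jg}f=(\mathsf A_{H_j}f)\circ\sigma_g$, a point lying in infinitely many of the above unions is not generic along it. Such points form a set of measure at least $\frac12$. ∎

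## 5. Divergence along all other nets

Theorem 3.3 rests on the following estimate for finite families.

**Proposition 5.1.** *Let $G$ be a countably infinite amenable group and let $\mu$ have finite energy. Let $f:X\to[0,1]$ be continuous, and suppose that*
$$\Delta=\int f\,d\nu^+-\int f\,d\nu^->0$$
*for two invariant probability measures $\nu^\pm$. For all $\varepsilon,\delta\in(0,1]$ there are $\beta,\gamma>0$ and a finite set $R\subset G$ with the following property.*

*If $\mathcal F$ is a finite $\varepsilon$-separated family of $(R,\gamma)$-invariant $k$-element sets with $|\mathcal F|>e^{\delta k}$, then for every $m\in\mathbb R$ the set*
$$E=\{x:|\mathsf A_Ff(x)-m|\le\gamma\text{ for all }F\in\mathcal F\}$$
*satisfies $\mu(E)\le2e^{-\beta k}$.*

The idea is to alter a point of $E$ on a small part of one set $F$, so as to spoil the average over $F$. Finite energy makes this cheap in terms of measure. On the other hand, the altered point nearly determines which $F$ was used, and there are too many sets $F$ for both facts to be compatible with $E$ being large.

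*Proof.* With $\eta$ as in Definition 2.1, put
$$\beta=\frac{\varepsilon\delta\Delta}{2400},\qquad c=\frac{\beta}{4\log(1/\eta)},\qquad\gamma=\frac{c\varepsilon\Delta}{600},\qquad\tau=\frac{\varepsilon\Delta}{800}.$$
Note that $c<1$, $\gamma\le\varepsilon/4$ and $\gamma,\tau\le\Delta/8$. Choose $\varphi:X\to[0,1]$ with $\|f-\varphi\|_\infty\le\gamma$, depending only on the coordinates in a finite set $K$ which contains the identity. Then $\varphi(\sigma_gx)$ depends only on $x|_{Kg}$.

*Step 1. Tiles and cells.* For a finite $T\subset G$, let $\partial T$ be the set of $g$ such that $Kg$ meets both $T$ and its complement. We have $\partial T\subset K^{-1}(KK^{-1}T\setminus T)$. So we can fix $j$ such that all $T\in\mathcal T_j$ satisfy
$$|\partial T|\le\tau|T|.\tag{5.1}$$
From now on, "tile" means a tile of $\mathcal T_j$. Since $\nu^\pm$ are invariant, for every tile $T$ there are points $u_T^\pm\in X$ with
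$$\sum_{g\in T}\bigl(\varphi(\sigma_gu_T^+)-\varphi(\sigma_gu_T^-)\bigr)\ge(\Delta-2\gamma)|T|.\tag{5.2}$$

Fix an integer $\ell\ge2/\beta$ such that every tile has at most $c\ell$ elements. Choose $j'>j$ such that all members of $\mathcal T_{j'}$ have at least $\ell$ elements. Split each member into *cells*, that is, unions $C$ of tiles with $\ell\le|C|\le3\ell$. To do this, collect tiles until their total size reaches $\ell$, repeat, and attach the remainder to the last cell. In each cell $C$, mark a union of tiles $C^\circ\subset C$ with
$$c\ell\le|C^\circ|\le2c\ell.$$
Let $R$ be the union of the sets $SS^{-1}$ over the shapes $S$ of $\mathcal T_{j'}$. Then $C\subset Rg$ whenever $g\in C$.

Now let $\mathcal F$, $m$ and $E$ be as in the statement. For $F\in\mathcal F$, let $\mathcal C(F)$ be the collection of cells which meet $F$, and let $\widetilde F$ be their union. Since $F\subset\widetilde F\subset RF$, we have $|\widetilde F\setminus F|\le\gamma k$. For distinct $F,F'\in\mathcal F$ this gives $|\widetilde F\triangle\widetilde F'|>\varepsilon k/2$. Hence
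$$|\mathcal C(F)|\le\frac{2k}\ell,\qquad|\mathcal C(F)\triangle\mathcal C(F')|>\frac{\varepsilon k}{6\ell}.\tag{5.3}$$
Put
$$\Phi_F(x)=\sum_{g\in\widetilde F}\varphi(\sigma_gx)-mk.$$
Comparing $\varphi$ with $f$ and $\widetilde F$ with $F$, we obtain
$$|\Phi_F(x)|\le3\gamma k=\frac{c\varepsilon\Delta k}{200}\qquad(x\in E,\ F\in\mathcal F).\tag{5.4}$$

*Step 2. A spread subfamily.* Let $\kappa=e^{\delta\ell/4}$. For a collection $\mathcal Q$ of cells, write $\mathcal F_{\mathcal Q}=\{F\in\mathcal F:\mathcal Q\subset\mathcal C(F)\}$. Consider the collections satisfying
$$|\mathcal F_{\mathcal Q}|\ge\kappa^{-|\mathcal Q|}|\mathcal F|.$$
The empty collection is one of them, and by (5.3) each has at most $2k/\ell$ members. Fix one, $\mathcal Q$, which is maximal under inclusion, and let $\mathcal G=\mathcal F_{\mathcal Q}$. Then $|\mathcal G|>e^{\delta k/2}$, so $|\mathcal G|\ge2$. By maximality, every nonempty collection $\mathcal U$ of cells disjoint from $\mathcal Q$ satisfies
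$$|\{F\in\mathcal G:\mathcal U\subset\mathcal C(F)\}|\le\kappa^{-|\mathcal U|}|\mathcal G|.\tag{5.5}$$

For $F\in\mathcal G$ define
$$\mathcal P(F)=\mathcal C(F)\setminus\mathcal Q,\qquad W(F)=\bigcup_{C\in\mathcal P(F)}C^\circ.$$
By (5.3), at most one $F\in\mathcal G$ has $|\mathcal P(F)|\le\varepsilon k/(12\ell)$. Remove it, if it exists, and call the remaining family $\mathcal G'$. Then $|\mathcal G'|\ge|\mathcal G|/2$, and
$$\frac{c\varepsilon k}{12}\le|W(F)|\le4ck\qquad(F\in\mathcal G').\tag{5.6}$$

*Step 3. Spoiling one average.* For $F\in\mathcal G'$, let $\widehat E_F$ be the closed set of points which agree outside $W(F)$ with some point of $E$. Let
$$Y_F=\Bigl\{y\in\widehat E_F:|\Phi_F(y)|\ge\frac{c\varepsilon\Delta k}{48}\Bigr\}.$$
We claim that
$$\mu(Y_F)\ge e^{-\beta k}\mu(E).\tag{5.7}$$

Given $x\in\widehat E_F$, define $x^\pm$ to equal $u_T^\pm$ on every tile $T\subset W(F)$ and to equal $x$ elsewhere. Suppose that $g$ lies in none of the sets $\partial T$, $T\subset W(F)$. Then one of two things happens:

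- $g\in Kg\subset T$ for some tile $T\subset W(F)$, and $\varphi(\sigma_gx^\pm)=\varphi(\sigma_gu_T^\pm)$;
- $Kg$ misses $W(F)$, and $\varphi(\sigma_gx^+)=\varphi(\sigma_gx^-)$.

Each of the remaining $g$ contributes an error of at most $2$. Since $W(F)\subset\widetilde F$, the estimates (5.1), (5.2) and (5.6) give
$$\Phi_F(x^+)-\Phi_F(x^-)\ge(\Delta-2\gamma-2\tau)|W(F)|\ge\frac{c\varepsilon\Delta k}{24}.$$
Thus at least one of $x^+,x^-$ lies in $Y_F$.

Membership in $\widehat E_F$ depends only on the coordinates outside $W(F)$. We have just seen that, for each point of $\widehat E_F$, some block on $W(F)$ completes these coordinates to a point of $Y_F$. By finite energy,
$$\mu(Y_F)\ge\eta^{|W(F)|}\mu(\widehat E_F)\ge\eta^{4ck}\mu(E),$$
which is (5.7).

*Step 4. The sets $Y_F$ overlap little.* Suppose that $y\in Y_F\cap Y_{F'}$, where $F,F'\in\mathcal G'$. Choose $x\in E$ which agrees with $y$ outside $W(F)$. If $\varphi(\sigma_gy)\ne\varphi(\sigma_gx)$, then $g\in W(F)$ or $g\in\partial T$ for some tile $T\subset W(F)$. Moreover,
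$$|W(F)\cap\widetilde F'|\le2c\ell\,|\mathcal P(F)\cap\mathcal P(F')|.$$
Using (5.4) for $x$ and $F'$, together with (5.1) and (5.6), we get
$$\frac{c\varepsilon\Delta k}{48}\le|\Phi_{F'}(y)|\le\frac{c\varepsilon\Delta k}{200}+4\tau ck+2c\ell\,|\mathcal P(F)\cap\mathcal P(F')|.$$
Here $4\tau ck=c\varepsilon\Delta k/200$. As $\frac1{48}-\frac1{100}>\frac1{100}$, it follows that
$$|\mathcal P(F)\cap\mathcal P(F')|\ge s:=\frac{\varepsilon\Delta k}{200\ell}.$$

Fix $y$ and one $F$ with $y\in Y_F$. Apply (5.5) to all $\mathcal U\subset\mathcal P(F)$ with $|\mathcal U|\ge s$. The number of $F'\in\mathcal G'$ with $y\in Y_{F'}$ is then at most
$$2^{2k/\ell}\kappa^{-s}|\mathcal G|\le e^{\beta k}e^{-3\beta k}|\mathcal G|.$$
Integrating over $y$ and using (5.7), we conclude that
$$\frac{|\mathcal G|}2\,e^{-\beta k}\mu(E)\le\sum_{F\in\mathcal G'}\mu(Y_F)\le e^{-2\beta k}|\mathcal G|.$$
Hence $\mu(E)\le2e^{-\beta k}$. ∎

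*Proof of Theorem 3.3.* We may assume that $0\le f\le1$ and that the averages do not converge uniformly to a constant. Lemma 2.3 provides measures $\nu^\pm$ as in Proposition 5.1.

Since the net is not subexponential, there are $\varepsilon,\delta\in(0,1]$ such that every tail of the net contains, for some $k$, a finite $\varepsilon$-separated family of more than $e^{\delta k}$ sets of cardinality $k$. Take $\beta,\gamma,R$ from Proposition 5.1. In far enough tails all sets are $(R,\gamma)$-invariant, and $k$ is as large as we please. Therefore each of the sets
$$\{x:|\mathsf A_{F_i}f(x)-m|\le\gamma\text{ for all }i\ge i_0\}$$
has measure zero. As $m$ ranges over the rationals and $i_0$ over all indices, these countably many sets cover all points at which the averages converge. ∎

## 6. Net-normal Liouville numbers

Let $\mathcal A=\{0,\dots,b-1\}$, where $b\ge2$, and let $\mathsf D(L)$ be the set of divisors of $L$. Limits in $L$ are taken with respect to the divisibility order. A sequence $x\in\mathcal A^{\mathbb N}$ is *net-normal* if, for every nonempty finite $K\subset\mathbb N$ and every $B\in\mathcal A^K$,
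$$\lim_L\frac{|\{n\in\mathsf D(L):x_{hn}=B(h)\text{ for all }h\in K\}|}{|\mathsf D(L)|}=b^{-|K|}.$$

The net $(\mathsf D(L))$ is not subexponential. Indeed, for any $L$, the sets $\mathsf D(pL)$ with $p\nmid L$ prime form an infinite $\frac12$-separated family. So Theorem 3.3, applied in the group of positive rationals, recovers the fact that net-normal sequences form a null set.

An irrational number $\xi$ is a *Liouville number* if for every $j$ there is a fraction $u/q$ with $q\ge2$ and $|\xi-u/q|<q^{-j}$.

**Theorem 6.1.** *For every $b\ge2$ there is a Cantor set of Liouville numbers whose expansions in base $b$ are net-normal.*

In [BDM, Theorem 8.9], a normal Liouville number is constructed separately for each increasing Følner sequence of sets $\mathsf D(L_n)$. The numbers in Theorem 6.1 serve all these sequences at once.

Call $E\subset\mathbb N$ *negligible* if $\lim_L|E\cap\mathsf D(L)|/|\mathsf D(L)|=0$. Finite sets are negligible, and so is the complement of $P\mathbb N$ for any $P\in\mathbb N$. Changing a sequence on a negligible set $E$ preserves net-normality. To see this, note that at most $|E\cap\mathsf D(hL)|$ divisors $n$ of $L$ have $hn\in E$, while $|\mathsf D(hL)|\le h|\mathsf D(L)|$.

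As in [BDM], we obtain rational approximations by making the digits periodic on long intervals. It is observed there that the union of these intervals is not negligible. We get around this by starting from a sequence which is already almost periodic on them.

Let $v_p$ be the $p$-adic valuation and let $\psi(a)=\lceil(a+1)^{1/3}\rceil$. The *type* of a number $n$ with $v_2(n)=a$ is
$$t(n)=\bigl(a;\ (v_p(n)\bmod\psi(a))_{3\le p\le\psi(a)}\bigr),$$
where $p$ runs over primes.

**Lemma 6.2.** *There is a net-normal sequence $x$ such that $x_n$ depends only on $t(n)$.*

*Proof.* Assign to the types $t$ independent uniformly distributed digits $\zeta_t$, and put $x_n=\zeta_{t(n)}$. Fix $K$ and $B$. Let $H=\max K$ and choose $a_0$ with $\psi(a_0)\ge H$.

If $v_2(n)\ge a_0$, then the types $t(hn)$, $h\in K$, are distinct. Indeed, for $h\ne h'$ either $v_2(h)\ne v_2(h')$, or $0<|v_p(h)-v_p(h')|<H$ for some odd prime $p\le H$.

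For odd $m$ and $N\in\mathbb N$, let $Z_{N,m}$ be the number of $a\in\{0,\dots,N-1\}$ such that $x_{h2^am}=B(h)$ for all $h\in K$. By the preceding paragraph,
$$|\mathbb EZ_{N,m}-Nb^{-|K|}|\le a_0.$$
The variable $Z_{N,m}$ depends on at most $|K|N$ of the digits $\zeta_t$. Each of them affects at most $|K|$ values of $a$, because $t(h2^am)$ and $h$ determine $a$. Hence
$$\mathbb P(|Z_{N,m}-\mathbb EZ_{N,m}|\ge\gamma N)\le2e^{-2\gamma^2N/|K|^3}.$$

Put $\Psi=\psi(N+H)$. The random variable $Z_{N,m}$ depends on $m$ only through the residues of $v_p(m)$ modulo $\Psi!$, for $p\le\Psi$. So, for fixed $N$, there are at most $(\Psi!)^\Psi\le\Psi^{\Psi^2}=e^{o(N)}$ different variables $Z_{N,m}$. By the Borel–Cantelli lemma, almost surely, for all $K$ and $B$,
$$\lim_{N\to\infty}\ \sup_{m\text{ odd}}\Bigl|\frac{Z_{N,m}}N-b^{-|K|}\Bigr|=0.$$

Finally, $\mathsf D(L)$ is the disjoint union of the sets $\{m,2m,\dots,2^{N-1}m\}$, where $m$ runs over the odd divisors of $L$ and $N=v_2(L)+1$. Since $N\to\infty$ along the net, $x$ is almost surely net-normal. ∎

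*Proof of Theorem 6.1.* Take $x$ from Lemma 6.2. For $j\ge2$ let
$$Q_j=\prod_{p\le2^j}p^{8^j},\qquad I_j=\{Q_j+1,\dots,jQ_j\}.$$
The intervals $I_j$ are disjoint, since $Q_{j+1}\ge Q_j^8>jQ_j$. For $n\in I_j$, let $n^*\in\{1,\dots,Q_j\}$ be congruent to $n$ modulo $Q_j$, and put $z_n=x_{n^*}$. At the positions $jQ_j+1$, $j\ge2$, which are odd and lie outside all the intervals, choose $z_n$ arbitrarily. At all other positions put $z_n=x_n$.

We first show that $z$ is net-normal. Let $E_j$ consist of the $n\in I_j$ which are divisible by $p^{8^j}$ for some prime $p\le2^j$. If $n\in I_j\setminus E_j$, then $v_p(n^*)=v_p(n)$ for all $p\le2^j$, and $\psi(v_2(n))\le2^j$. Hence $t(n^*)=t(n)$ and $z_n=x_n$. As the odd numbers form a negligible set, it suffices to prove that $\bigcup_jE_j$ is negligible.

Fix $L$ and a prime $p\le2^j$. If $p^{8^j}\nmid L$, then no divisor of $L$ is a multiple of $p^{8^j}$. Otherwise $\mathsf D(L)$ splits into geometric progressions with ratio $p$, each having more than $8^j$ terms, of which at most $j$ lie in $I_j$. Summing over $p$, we obtain
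$$\frac{|E_j\cap\mathsf D(L)|}{|\mathsf D(L)|}\le2^j\cdot\frac j{8^j}=\frac j{4^j}\qquad\text{for all }L.$$
These bounds are summable and each $E_j$ is finite, so the union is negligible.

Next, $z$ is not eventually periodic. If it had eventual period $P$, then $z_n=z_{2n}$ would hold for all large multiples $n$ of $P$, hence outside a negligible set. But net-normality gives this equality the limiting frequency $1/b$. So $\xi=\sum_nz_nb^{-n}$ is irrational, and $z$ is its expansion.

Let $r_j$ be the number whose digits are $z_1,\dots,z_{Q_j}$ followed by infinitely many copies of $x_1,\dots,x_{Q_j}$. It is a fraction with denominator $q_j=b^{Q_j}(b^{Q_j}-1)<b^{2Q_j}$, and its first $jQ_j$ digits are those of $\xi$. Thus
$$|\xi-r_j|\le b^{-jQ_j}<q_j^{-j/2},$$
and $\xi$ is a Liouville number. Lastly, $\xi$ depends continuously and injectively on the infinitely many freely chosen digits, so the numbers obtained form a Cantor set. ∎

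Our construction controls one base at a time, and by Theorem 3.3 a randomly chosen number is net-normal in no base. We therefore leave the following open.

**Question 6.3.** Is there a number which is net-normal in all bases? Can it be a Liouville number?
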